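# Edge and corner exponents at the ordinary transition to second order in ε

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetization at edges and corners of $O(n)$ magnets is analysed to two-loop order in $d=4-\epsilon$ dimensions. The edge exponent $\beta_2$, previously known to first order, is obtained to order $\epsilon^2$ for every opening angle $\theta$. The corner exponent $\beta_3$ of a cube, known analytically only in mean field theory, is obtained to the same order. Combined with known bulk and surface exponents, the expansions give for the three-dimensional Ising model $\beta_2=0.975(3)$, $1.315(5)$ and $2.328(5)$ at $\theta=135^\circ$, $90^\circ$ and $45^\circ$, and $\beta_3=1.843(8)$. The errors are estimates of the truncation error. The results are compared with simulations, series expansions and exact values in two dimensions.

## 1. Introduction

At the ordinary transition of a magnet, the magnetization vanishes with different exponents in the bulk, on a face, along an edge and at a corner [1,2]. Cardy [3] computed the angle-dependent edge exponent to first order in $\epsilon$. His formula has been rederived and extended to other boundary conditions [4,5], but to our knowledge the next order has not been calculated. For the Ising model, high temperature series [6] and the simulations of Pleimling and Selke [1] lie well below the first-order values.

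Less is known about the corner of a cube. Mean field theory gives $\beta_3=2$ [7], while simulations gave $1.86(6)$ [1] and later $1.77(5)$ [8]. First-order calculations exist for polymers at circular cones [9], and the free energy of three intersecting planar defects has been studied [10]. We know of no fluctuation correction to $\beta_3$.

Here both exponents are derived to order $\epsilon^2$ in renormalized perturbation theory. As usual, the expansions are asymptotic, and their use in three dimensions is an extrapolation.

Section 2 sets up the calculation and treats the wedge, with the result (14). Section 3 treats the corner by a different method, with the result (23). That method also checks the wedge formula at $90^\circ$. Section 4 is a short summary.

## 2. Edges of arbitrary opening angle

We consider an $n$-component field with the Hamiltonian

$$\mathcal H=\int d^dr\,\Big[\tfrac12(\nabla\phi)^2+\frac{g_0}{4!}(\phi^2)^2\Big]$$

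at criticality, with $\phi=0$ on the faces. The system is the product of $\mathbb R^{d-k}$ and a cone in $\mathbb R^k$, with $k=2$ for an edge and $k=3$ for a corner. The distance from the apex is $\rho$.

Put $h=d/2-1$ and $\kappa=\Gamma(h)/4\pi^{d/2}$. The free propagator is $\kappa G$, where $G=G_b=|r-r'|^{-2h}$ in the bulk. Let $T(r)$ be the value of $G-G_b$ at $r'=r$.

We use three standard facts.

(i) In dimensional regularization, correlation functions at interior points require only the bulk renormalizations [2,3].

(ii) The bulk renormalization is [11]

$$\frac{\kappa g_0}{4}=\mu^\epsilon u\Big[1+\frac{(n+8)u}{3\epsilon}+\dots\Big],$$

and the fixed point $u^*$ is given by

$$\xi\equiv\frac{n+2}{6}u^*=\frac{(n+2)\epsilon}{2(n+8)}\Big[1+\frac{3(3n+14)}{(n+8)^2}\epsilon\Big]+O(\epsilon^3).\tag{1}$$

(iii) The magnetization $\Phi$ induced by a weak distant source behaves as $\rho^{x_k-x_b}$ near the apex. Here $x_b$ and $x_k$ are the bulk and local scaling dimensions, and $\beta_k=\nu x_k$ [2,3].

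**The exponent to two loops.** As in the first-order work [4,5], we start from the equation of motion. With $\bar g_0=(n+2)\kappa g_0/24$, the tadpole, double tadpole and sunset graphs give

$$\nabla^2\Phi=4\bar g_0T\Phi-16\kappa\bar g_0^2\int d^dr'\Big[G^2\,T(r')\Phi(r)+\frac{2}{n+2}G^3\,\Phi(r')\Big].\tag{2}$$

Let $e_j$ be the orthonormal Dirichlet modes on the cross section $\rho=1$, with eigenvalues $\omega_j^2-(k/2-1)^2$. The free profile is $\Phi_0=\rho^\ell e_1$, and $\omega\equiv\omega_1=\ell+k/2-1$. Insert $\Phi=\rho^{1-k/2}\sum_j\chi_j(\ln\rho)e_j$ in (2) and eliminate the modes $j>1$. With $\bar g=\bar g_0\rho^\epsilon$,

$$\frac{\chi_1''}{\chi_1}-\omega^2=\bar gA-\bar g^2\Big[B+R+\frac{2C}{n+2}\Big],\tag{3}$$

$$A=4\langle T\rangle,\qquad B=16\kappa\Big\langle\int G^2T\Big\rangle,\qquad C=16\kappa\Big\langle\Phi_0^{-1}\!\int G^3\Phi_0\Big\rangle,\qquad R=\sum_{j>1}\frac{V_{1j}^2}{\omega_j^2-\omega^2}.$$

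The brackets average over the cross section with weight $e_1^2$. The $V_{1j}$ are matrix elements of $V=4T$, which in $R$ may be taken at $d=4$.

The left side of (3) does not depend on the normalization of $\Phi$, so it is a finite function of $u$ and $\mu\rho$. At the fixed point it equals $(x_k-x_b+k/2-1)^2-\omega^2$. Write $A(\epsilon)=A_0+\epsilon A_1+\dots$ and define

$$\tilde B=\lim_{\epsilon\to0}\Big[B-\frac2\epsilon A(2\epsilon)\Big],\qquad \tilde C=\lim_{\epsilon\to0}\Big[C-\frac6\epsilon A(2\epsilon)\Big].$$

We shall verify that these limits exist.

Now insert (ii) at $\mu\rho=1$. In the term $\xi\epsilon A_1$, use $\epsilon=[2+12/(n+2)]\xi+O(\epsilon^2)$. The right side of (3) becomes $\xi A_0-\xi^2[\tilde B+R+2\tilde C/(n+2)]$. Taking the square root gives

$$x_k=x_b+\ell+\frac{A_0}{2\omega}\xi-c_k\xi^2+O(\epsilon^3),\qquad c_k=\frac{A_0^2}{8\omega^3}+\frac{\tilde B+R}{2\omega}+\frac{\tilde C}{(n+2)\omega}.\tag{4}$$

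**The tadpole.** For a wedge with $0<\theta<2\pi$, put $\lambda=\pi/\theta$. Then $\ell=\omega=\lambda$ and $e_j=\sqrt{2/\theta}\,\sin j\lambda\varphi$. We use the familiar map to the product of an interval and the hyperbolic space $H^{d-1}$. The hyperbolic distance $\sigma$ is defined by

$$|r-r'|^2=2\rho\rho'[\cosh\sigma-\cos(\varphi-\varphi')].$$

The propagator is [3,4]

$$G=(\rho\rho')^{-h}\sum_je_j(\varphi)e_j(\varphi')\,g_{j\lambda}(\sigma),$$

where $\kappa g_p$ is the propagator on $H^{d-1}$ of dimension $h+p$. At $d=4$,

$$g_p=\frac{\pi e^{-p\sigma}}{\sinh\sigma},\qquad V=\frac{\lambda^2-1}{3}-\frac{\lambda^2}{\sin^2\lambda\varphi}.$$

Thus $V_{1j}=-2\lambda^2$ for odd $j>1$, and it vanishes for even $j$. This gives $R=\lambda^2$.

For general $d$, the standard coincidence limit and Euler's integral give, by analytic continuation in $\epsilon$,

$$g_p(0)=\frac{\Gamma(\frac{3-d}2)\,\Gamma(p+h)}{\kappa(4\pi)^{(d-1)/2}\,\Gamma(p+1-h)}=4\sin\frac{\pi\epsilon}2\int_0^\infty d\sigma\,e^{-2p\sigma}(2\sinh\sigma)^{\epsilon-2}.$$

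We also need

$$\int e_1^2e_ie_j\,d\varphi=\frac\lambda\pi\Big[\delta_{ij}\big(1+\tfrac12\delta_{i1}\big)-\tfrac12\delta_{|i-j|,2}\Big].\tag{5}$$

Summing over the modes yields

$$A=\frac{2\lambda}{\pi}\sin\frac{\pi\epsilon}2\int_0^\infty d\sigma\,\frac{(2\sinh\sigma)^\epsilon f(\sigma)}{\sinh^2\sigma},\qquad f=\coth\lambda\sigma-1+e^{-2\lambda\sigma}.$$

At small $\sigma$ one has $\lambda f/\sinh^2\sigma=\sigma^{-3}-(5\lambda^2+1)/3\sigma+O(1)$, and $(2\sinh\sigma)^\epsilon\simeq(2\sigma)^\epsilon(1+\epsilon\sigma^2/6)$. Splitting the integral at $\sigma=\delta$ gives

$$A_0=-\frac{5\lambda^2+1}{3},\qquad A_1=\frac16+\lim_{\delta\to0}\Big[\lambda\int_\delta^\infty\frac{f\,d\sigma}{\sinh^2\sigma}-\frac1{2\delta^2}+A_0\ln2\delta\Big].\tag{6}$$

The limit is taken with the following integrals, valid up to terms that vanish with $\delta$:

$$\int_\delta^\infty\frac{\coth\sigma}{\sinh^2\sigma}d\sigma=\frac1{2\delta^2}-\frac16,\qquad\int_\delta^\infty(\coth\sigma-1)\,d\sigma=-\ln2\delta,$$

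$$\int_\delta^\infty\frac{e^{-2\lambda\sigma}-1}{\sinh^2\sigma}d\sigma=2\lambda[\psi(\lambda+1)+\gamma-1+\ln2\delta].$$

Here $\psi$ is the digamma function and $\gamma$ is Euler's constant. The combination $K=A_1+A_0\ln\lambda$ is then

$$K(\lambda)=2\lambda^2[\psi(\lambda+1)+\gamma-1]-\frac{5\lambda^2+1}3\ln\lambda+\int_0^\infty\!\Big[\frac{\lambda\coth\lambda\sigma-\coth\sigma}{\sinh^2\sigma}-\frac{\lambda^2-1}3(\coth\sigma-1)\Big]d\sigma.\tag{7}$$

**The two-loop graphs for $\sigma>\delta$.** In this region we may set $d=4$. The volume element of $H^3$ is $4\pi\sinh^2\sigma\,d\sigma$. Let $q=e^{-\lambda\sigma}$. From (5) and the identity $e_i^2-e_{i-1}e_{i+1}=e_1^2$,

$$\sum_{i,j}q^{i+j}\Big(\int e_1^2e_ie_j\Big)e_ie_j=\frac{\lambda f}{2\pi}\,e_1^2 .$$

Therefore

$$B_>=4\pi\int_\delta^\infty d\sigma\,\frac{\lambda f}{2\pi}\langle V\rangle=A_0(1-2\ln2\lambda\delta).\tag{8}$$

In $C$, the measure and $\Phi_0$ supply a factor $(\rho'/\rho)^{1+\lambda}$. Its mean over a geodesic sphere is $\sinh\lambda\sigma/(\lambda\sinh\sigma)$. The vertex is

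$$\int e_1e_ie_je_l=\frac\lambda{2\pi}\sum_{\rm cyclic}(\delta_{i,j+l-1}-\delta_{i,j+l+1}).$$

When it is squared, the only cross terms come from $i=j$, $l=1$ and its permutations. Hence

$$\sum_{i,j,l}q^{i+j+l}\Big(\int e_1e_ie_je_l\Big)^2=\frac{\lambda^2}{4\pi^2}\Big[\frac{3q^3(1+q^2)}{(1-q^2)^2}+\frac{6q^3}{1-q^2}\Big]=\frac{3\lambda^2f}{8\pi^2\sinh\lambda\sigma}.$$

Multiplying by $16\pi^2\sinh\lambda\sigma/(\lambda\sinh^2\sigma)$ and integrating gives

$$C_>=6\lambda\int_\delta^\infty\frac{f\,d\sigma}{\sinh^2\sigma}.\tag{9}$$

This is the same integral as in (6), so it drops out of $\tilde C$.

**The two-loop graphs for $\sigma<\delta$.** As $\delta\to0$, only $G_b^2T$ survives in $B$, and only $G_b^3+3G_b^2T$ survives in $C$. The local expansion fails within a distance of order $\delta$ from a face. There the integrals are of order $\delta^{-2}$ and the weight $e_1^2$ is of order $\delta^2$, so the error vanishes like $\delta$, up to logarithms.

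Put $\sigma=\varrho\sin\vartheta$ and $\varphi'-\varphi=\varrho\cos\vartheta$. Let a bar denote the mean over the unit sphere of $\mathbb R^d$, whose area is $1/[(d-2)\kappa]$. At $d=4$,

$$\overline{\sin^2\vartheta}=\tfrac34,\qquad\overline{\ln\sin\vartheta}=\tfrac12-\ln2,\qquad\overline{(\sin^2\vartheta-3\cos^2\vartheta)\ln\sin\vartheta}=\tfrac14 .$$

Integrating $\varrho$ up to $\delta/\sin\vartheta$ gives

$$16\kappa\int_{\sigma<\delta}G_b^2=\frac{16}{d-2}\,\frac{\overline{(\delta/\sin\vartheta)^\epsilon}}{\epsilon}=\frac8\epsilon+8\ln2\delta+O(\epsilon).\tag{10}$$

For $G_b^3$ we expand four factors to second order: the hyperbolic measure, the distance, $\cos\lambda(\varphi'-\varphi)$, and the spherical mean of $(\rho'/\rho)^{\lambda+\epsilon+h}$. The radial integrand becomes

$$\frac{16}{d-2}\,\varrho^{2\epsilon-3}\big[1+\varrho^2(p_1\sin^2\vartheta+p_2\cos^2\vartheta)\big],$$

$$p_1=\frac{d-2}{24}+\frac{(\lambda+\epsilon)^2-h^2}{2(d-1)},\qquad p_2=\frac{d-2}8-\frac{\lambda^2}2 .$$

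The mean of the $\varrho^2$ coefficient is $[(d-1)p_1+p_2]/d=\epsilon(\lambda+\frac16)/4+O(\epsilon^2)$. At $d=4$ we have $p_2=-3p_1$ and $p_1=(2\lambda^2-1)/12$. There is thus no pole, and this term contributes

$$-\frac3{\delta^2}+\Big(\lambda+\frac16\Big)-2p_1=-\frac3{\delta^2}+\lambda+\frac{1-\lambda^2}3.\tag{11}$$

Equation (10) enters $B$ with the factor $A/4$, and $C$ with the factor $3A/4$. Adding (8)–(11) and using (6), the poles and all dependence on $\delta$ cancel:

$$\tilde B=A_0-2K,\qquad\tilde C=-\tfrac13(\lambda-1)(\lambda-2).\tag{12}$$

**Result.** Equation (4) now gives

$$c_2(\lambda)=\frac{(5\lambda^2+1)^2}{72\lambda^3}-\frac{2\lambda^2+1+6K(\lambda)}{6\lambda}-\frac{(\lambda-1)(\lambda-2)}{3(n+2)\lambda},\tag{13}$$

$$\boxed{\;\frac{\beta_2}{\nu}=x_b+\lambda-\frac{5\lambda^2+1}{6\lambda}\,\xi-c_2(\lambda)\,\xi^2+O(\epsilon^3).\;}\tag{14}$$

The first-order term is Cardy's. For a flat surface, $K(1)=c_2(1)=0$, so that

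$$x_1=x_b+1-\xi+O(\epsilon^3).\tag{15}$$

Inserting (1) and $x_b=1-\epsilon/2+(n+2)\epsilon^2/4(n+8)^2$ gives

$$\eta_\parallel=2x_1-d+2=2-\frac{n+2}{n+8}\epsilon-\frac{(n+2)(17n+76)}{2(n+8)^3}\epsilon^2 .$$

This is the known two-loop surface exponent [12]. It was not used in the derivation, and so checks it.

For the angles simulated in [1], the integral in (7) is elementary:

$$K(2)=4-6\ln2,\qquad K(4)=\frac{104}3-51\ln2,\qquad K(\tfrac43)=\frac{92}9-\frac{16\pi}{9\sqrt3}-\frac{97\ln2+112\ln3}{27}.$$

For $n=1$, this gives $c_2=0.0593$, $0.0951$ and $0.0531$ at $135^\circ$, $90^\circ$ and $45^\circ$.

**Numerical estimates.** By (15), we may replace $\xi$ in (14) by $1+x_b-x_1$ without changing the result at order $\epsilon^2$. The edge exponent is then expressed through bulk and surface exponents, which are accurately known.

This procedure can be tested in two dimensions, where $x_b=1/8$, $x_1=1/2$ and $x_2=\lambda/2$ exactly [13]. Although $\epsilon=2$, the agreement is better than one percent:

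| $x_2$ at $d=2$ | $135^\circ$ | $90^\circ$ | $45^\circ$ |
|---|---|---|---|
| Eq. (14) without the $\xi^2$ term | 0.686 | 1.031 | 2.016 |
| Eq. (14) | 0.663 | 0.994 | 1.995 |
| exact | 0.667 | 1 | 2 |

In three dimensions we take $x_b=0.518149$ and $\nu=0.629971$ [14], and $x_1=1.2751(6)$ [15]. Then $\xi=0.2430(6)$, and $x_2=1.548$, $2.087$ and $3.695$ at the three angles.

As the uncertainty we take the larger of the whole $\xi^2$ term and the two-dimensional discrepancy, and add the error propagated from $x_1$. This is an estimate and not a bound. The resulting values of $\beta_2$ are listed in Table 1. They agree with the series results and lie within the error bars of the simulations.

## 3. The corner of a cube

We now take the orthant $r_1,\dots,r_k>0$. The corner is the case $k=3$, while $k=1$ and $2$ serve as checks. Here $\Phi_0\propto r_1\cdots r_k$ and $\ell=k$. We write $z_s=3s/2-1$, so that $\omega=z_k$.

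For a set $U$ of coordinates, let $P_U$ reverse them, and let $w_U=\sum_{i\in U}r_i^2$. The method of images gives

$$G=\sum_U(-1)^{|U|}|r-P_Ur'|^{-2h},\qquad T=\sum_{U\ne\emptyset}(-1)^{|U|}(4w_U)^{-h}.$$

If each $r_i$ is regarded as the length of a three-vector, $\langle\cdot\rangle$ is the uniform mean on the unit sphere of $\mathbb R^{3k}$. For a function homogeneous of degree $-2z$, it equals $\Gamma(\omega+1)/\Gamma(\omega+1-z)$ times the Gaussian mean, in which $e^{-tr_i^2}$ averages to $(1+t)^{-3/2}$. Hence

$$A=\sum_{s=1}^k(-1)^s\binom ksA^{(s)},\qquad A^{(s)}=2^\epsilon\,\frac{\Gamma(\omega+1)\,\Gamma(z_s+\epsilon/2)}{\Gamma(\omega+\epsilon/2)\,\Gamma(z_s+1)}.\tag{16}$$

For $k=1,2,3$ this gives $A_0=-1,\,-7,\,-67/4$.

**The sum $R$.** On the sphere in $\mathbb R^{3k}$, the operator $-\nabla^2$ has eigenfunctions $e_j/e_1$ with eigenvalues $\omega_j^2-\omega^2$. Also $\nabla^2\ln w_U=4z_{|U|}/w_U-4\omega$. Thus $Q=-\sum_U(-1)^{|U|}\ln w_U/4z_{|U|}$ solves $-\nabla^2Q=V-A_0$, and

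$$R=\langle|\nabla Q|^2\rangle=\sum_{U,U'\neq\emptyset}\frac{(-1)^{|U|+|U'|}}{4z_{|U|}z_{|U'|}}\Big[\Big\langle\frac{w_{U\cap U'}}{w_Uw_{U'}}\Big\rangle-1\Big].$$

The mean is zero for disjoint sets and $\omega/z_{|U'|}$ for $U\subseteq U'$. For two overlapping pairs at $k=3$, it is

$$\frac{21}4\int_0^\infty\!\!\int_0^\infty\frac{dt\,dt'}{[(1+t)(1+t')]^{3/2}(1+t+t')^{5/2}}=21\Big(\frac72-5\ln2\Big).$$

For $k=1,2,3$, therefore,

$$R=0,\qquad4,\qquad\frac{2469}{64}-\frac{315}8\ln2.\tag{17}$$

**The sunset.** The product $G^3\Phi_0$ is even in every $r_i'$, so the integral may be extended to all space. In each coordinate, either the three images have the same sign, or the $j$-th differs from the other two. Let $U_j$ be the set of coordinates of the latter kind, and $s_j=|U_j|$.

With Feynman parameters $y_1+y_2+y_3=1$, the combined denominator is

$$|r'-\bar r|^2+4\sum_jy_j(1-y_j)w_{U_j},\qquad\bar r=\sum_jy_jP_{U_j}r .$$

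Since $\Phi_0$ is harmonic, its mean on spheres about $\bar r$ is $\Phi_0(r)\prod_j(1-2y_j)^{s_j}$. Summing over ordered triples of disjoint sets,

$$C=\frac{4\Gamma(1-\epsilon)}{\Gamma(h)^2}\sum_{U_1,U_2,U_3}\int d^2y\prod_jy_j^{-\epsilon/2}(2y_j-1)^{s_j}\Big\langle\Big[4\sum_jy_j(1-y_j)w_{U_j}\Big]^{\epsilon-1}\Big\rangle .$$

The term with three empty sets vanishes in dimensional regularization. A single nonempty set of size $s$, in its three possible positions, gives

$$\frac{3(-1)^sA^{(s)}(2\epsilon)}{1-\epsilon}\int_0^1dy\,y^{\epsilon/2-1}(1-2y)^s .$$

The integral is $2/\epsilon-2+O(\epsilon)$ for $s=1,2$, and $2/\epsilon-8/3+O(\epsilon)$ for $s=3$. These terms supply the required pole. Only $s=3$ contributes to $\tilde C$, with the value $2$.

All other terms converge at $\epsilon=0$. Each equals $(-1)^{s_1+s_2+s_3}\,\omega\,I_{s_1s_2s_3}$, where

$$I_{s_1s_2s_3}=\int_0^\infty dt\int d^2y\prod_j\frac{(1-2y_j)^{s_j}}{[1+t\,y_j(1-y_j)]^{3s_j/2}}.\tag{18}$$

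In $I_{110}$, each factor is odd under $y_j\to1-y_j$. The integral over $y_1+y_2<1$ is then half that over the unit square, which is zero. Thus $\tilde C=0$ for $k=1,2$.

In $I_{210}$, integrating over $y_2$ and rescaling $t$ leaves

$$I_{210}=\frac23\int_0^\infty\frac{dt}t\big[(1+t)^{-3}-(1+t)^{-7/2}\big]=\frac{47}{45}-\frac43\ln2 .$$

For $k=3$ there are 18 terms of type $210$ and 6 of type $111$. Writing $I=I_{111}$,

$$\tilde C=84\ln2-\frac{319}5-21I.\tag{19}$$

**The double tadpole.** Represent the two propagators and the factor $w_U^{-h}$ in $T$ as Gaussian integrals with parameters $t_1,t_2,t_3$. Put

$$t_1+t_2=\tau=\frac m{1-m},\qquad t_1-t_2=\tau v,\qquad t_3=\tau\,\frac{m-m'}{m'},$$

$$D(m)=(1-m)^{-3/2}-(1-mv^2)^{-3/2}.$$

The spatial integrals factorize. After integration over $r_i'$ and the Gaussian mean over $r_i$, a coordinate in $U$ contributes $(\pi m'/\tau m)^{1/2}(1-m)^{3/2}D(m')$. Each of the other $k-|U|$ coordinates contributes the same expression with $m'=m$. Hence $B=\sum_s(-1)^s\binom ksB^{(s)}$, with

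$$B^{(s)}=\frac{2^\epsilon\Gamma(\omega+1)}{\Gamma(h)^2\Gamma(\omega+\epsilon)}\int_0^1\!dv\int_0^1\!dm\int_0^m\!dm'\,\Big[\frac{t_1t_2t_3}{\tau}\Big]^{-\epsilon/2}(1-m)^{\omega-1}m^{1-s/2}m'^{\,s/2-2}D(m)^{k-s}D(m')^s .$$

The pole comes from $1-m<\eta\ll1$. There only the first term of $D$ matters, and $m'$ is close to $m$. This region gives

$$\frac2\epsilon\,\eta^{\epsilon/2}\,\frac{2^\epsilon\,\Gamma(\omega+1)\,\Gamma(h)\,\Gamma(z_s+\epsilon/2)}{\Gamma(\omega+\epsilon)\,\Gamma(2h)\,\Gamma(z_s+1)}.$$

Subtracting $2A^{(s)}(2\epsilon)/\epsilon$, we find

$$\tilde B=\omega\sum_{s=1}^k(-1)^s\binom ks\Big[\frac{2-2\ln2+\psi(1)-\psi(z_s)}{z_s}+F_{ks}\Big].\tag{20}$$

The first term in the bracket is $4$, $\frac12-\ln2$ and $-\frac{32}{105}$ for $s=1,2,3$. The number $F_{ks}$ is the triple integral at $\epsilon=0$, restricted to $m<1-\eta$, with its $\ln\eta$ term dropped.

To evaluate it, set $m=\sin^2\alpha$ and $mv^2=\sin^2\alpha'$, and abbreviate

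$$a=\cos\alpha,\qquad b=\cos\alpha',\qquad S=\sin\alpha,\qquad L=\operatorname{artanh}S .$$

Then $dm\,dv=2ab\,d\alpha\,d\alpha'$ with $0<\alpha'<\alpha<\pi/2$. Dropping $\ln\eta$ amounts to setting $\int\tan\alpha\,d\alpha=0$. We use $\int\alpha a^6d\alpha=5\pi^2/128-17/72$ and, for $j=0,\dots,3$,

$$\int a^{2j+1}L\,d\alpha=\ln2,\quad\tfrac23\ln2-\tfrac16,\quad\tfrac8{15}\ln2-\tfrac{11}{60},\quad\tfrac{16}{35}\ln2-\tfrac{19}{105}.$$

*For $s=1$*, the $m'$ integral is $2m^{-1/2}(b-a)(2+1/ab)$, so that

$$F_{k1}=4\iint(1-a^3/b^3)^{k-1}(b-a)(2b+1/a)\,d\alpha\,d\alpha' .$$

Expanding the first factor gives three integrals:

| term | after integration over $\alpha'$ | after integration over $\alpha$ |
|---|---|---|
| $1$ | $S/a-Sa$ | $-\frac12$ |
| $a^3/b^3$ | $S(\frac12a-2a^3)+\frac32a^3L$ | $\ln2-\frac12$ |
| $a^6/b^6$ | $S(\frac1{20}a+\frac{11}{40}a^3+\frac1{20}a^5)+(\frac38a^5-\frac34a^7)L$ | $\frac{71}{420}-\frac17\ln2$ |

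Thus $F_{11}=-2$, $F_{21}=-4\ln2$ and $F_{31}=\frac{281}{105}-\frac{60}7\ln2$.

*For $s=2$*, the $m'$ integral is

$$Y=2\ln\frac{(a+b)^2}{4ab}+1+\frac1{a^2}+\frac1{b^2}+\frac1{2a^4}+\frac1{2b^4}-\frac{4(1+ab)^2}{ab(a+b)^2}.$$

We have $F_{22}=2\iint a^3bY$ and $F_{32}=F_{22}-2\iint a^6b^{-2}Y$. Integrate the logarithm by parts, and use $\int_0^\alpha d\alpha'/(a+b)=-(\ln a)/S$. This gives

$$\int_0^\alpha a^3bY\,d\alpha'=S\Big(\frac1{2a}-\frac{3a}4+a^3\Big)-\frac34a^3L,$$

$$\int_0^\alpha\frac{a^6Y}{b^2}d\alpha'=S\Big(\frac{43a}5-\frac{128a^3}{15}-\frac{a^5}{15}\Big)+(14a^3-12a)L-2\alpha a^6+4S(a^5+2a^3-3a)\ln a .$$

Thus $F_{22}=-\ln2$ and $F_{32}=-\frac{161}{30}+\frac{13}3\ln2+\frac5{32}\pi^2$.

*For $s=3$*, we integrate first over $v$:

$$\int_0^1D^3dv=\frac1{a^9}-\frac{67}{28a^7}+\frac{267}{280a^5}-\frac8{35a^3}-\frac{16}{35a}+\frac{9L}{8a^3S}.$$

Integration over $m'$ then gives $F_{33}=4\int a^6Z\,d\alpha$, where

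$$Z=S\Big(\frac1{7a^7}-\frac{43}{140a^5}-\frac{11}{120a^3}-\frac{1291}{840a}\Big)-\frac{16\alpha}{35}+\frac98\Big(\frac La+\int_0^\alpha\frac LS\,d\alpha\Big).$$

The last term is integrated by parts, using $\int_\alpha^{\pi/2}a^6d\alpha=\frac5{16}(\frac\pi2-\alpha)-S(\frac16a^5+\frac5{24}a^3+\frac5{16}a)$. The result is

$$F_{33}=-\frac{6149}{3360}-\frac{\pi^2}{14}-\frac{\ln2}{32}+\frac{45}{32}W,$$

$$W=\int_0^{\pi/2}\Big(\frac\pi2-\alpha\Big)\frac LS\,d\alpha=\sum_{N\ge1}\frac1{N^2}\sum_{j=0}^{N-1}\frac{(-1)^j}{2j+1}=1.48330 .$$

**Checks.** For $k=1$, Eq. (20) gives $\tilde B=-1$, so that $c_1=0$, in agreement with (15). For $k=2$, we have found

$$A_0=-7,\qquad R=4,\qquad\tilde B=12\ln2-15,\qquad\tilde C=0 .$$

All four numbers coincide with those of Section 2 at $\lambda=2$, although the two calculations have no loop integral in common.

**Result.** For $k=3$, Eqs. (17) and (20) give

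$$\tilde B+R=-\frac{1503}{20}+\frac{5487\ln2+121\pi^2-315W}{64}=-4.364.\tag{21}$$

With (4) and (19),

$$c_3=\frac{4489}{5488}+\frac{\tilde B+R}7+\frac2{7(n+2)}\Big(84\ln2-\frac{319}5-21I\Big),\tag{22}$$

$$\boxed{\;\frac{\beta_3}{\nu}=x_b+3-\frac{67}{28}\,\xi-c_3\,\xi^2+O(\epsilon^3).\;}\tag{23}$$

We have no closed form for the convergent integral $I$, and estimate it as follows. The substitution $t=4m/(1-m)$ in (18) gives

$$-I=\int_0^1dm\sum_Nb_Nm^N=\sum_N\frac{b_N}{N+1}.$$

Each $b_N$ is the integral of a polynomial over the triangle. The first eight are

$$\tfrac4{15},\ \ \tfrac2{105},\ \ -\tfrac2{105},\ \ -0.01177,\ \ -0.00586,\ \ -0.00314,\ \ -0.00188,\ \ -0.00124,$$

and they contribute $0.2648$.

As $m\to1$, the vertices of the triangle dominate and give

$$\sum_Nb_N=\frac34\int_0^\infty\!\!\int_0^\infty\frac{dt\,dt'}{[(1+t)(1+t')(1+t+t')]^{3/2}}=9\ln2-6 .$$

The omitted coefficients therefore add up to $-0.0044$. If they keep their sign, they change $I$ by less than $0.0005$. We take $I\simeq-0.2644$, which gives

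$$c_3\simeq0.1945-\frac{0.006}{n+2}.$$

Even an error of $0.01$ in $I$ would shift the estimate of $\beta_3$ below by less than $0.001$.

For the Ising model, $\nu=\frac12+\frac1{12}\epsilon+\frac7{162}\epsilon^2+\dots$ [11], and

$$x_3=4-\frac{151}{168}\epsilon-0.247\epsilon^2+\dots,\qquad\beta_3=2-\frac{13}{112}\epsilon-0.026\epsilon^2+\dots$$

Using instead the three-dimensional values of $x_b$, $\xi$ and $\nu$, as in Section 2, we obtain $x_3=2.925$ and $\beta_3=1.843(8)$. The uncertainty is the whole $\xi^2$ term plus the error propagated from $x_1$. This value agrees with the estimate of [1] and lies about 1.5 error bars above that of [8].

**Table 1.** Edge exponents $\beta_2$ and the corner exponent $\beta_3$ of the three-dimensional Ising model. The first four rows are as quoted in [1].

| | $45^\circ$ | $90^\circ$ | $135^\circ$ | $180^\circ$ | corner |
|---|---|---|---|---|---|
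| mean field [3,7] | 2.50 | 1.50 | 1.17 | 1.00 | 2 |
| first order [3] | 2.48 | 1.39 | 1.02 | 0.84 | – |
| series [6] | 2.30 | 1.31 | 0.98 | 0.81 | – |
| Monte Carlo [1] | 2.30(10) | 1.28(4) | 0.96(2) | 0.80(1) | 1.86(6) |
| Monte Carlo [8] | – | – | – | – | 1.77(5) |
| this work, $\epsilon^2$ series for $\beta$ at $\epsilon=1$ | 2.340 | 1.329 | 0.989 | 0.816 | 1.858 |
| this work, with $\xi=1+x_b-x_1$ | **2.328(5)** | **1.315(5)** | **0.975(3)** | 0.803 (input) | **1.843(8)** |

The last two rows differ by $0.012$ to $0.015$ in every geometry. Most of the truncation error of the plain series thus appears to be shared with the flat surface, where it can be removed using the known exponent.

## 4. Summary

The edge exponent of the $O(n)$ model has been calculated to order $\epsilon^2$ for arbitrary opening angle. The formula contains Cardy's first-order result, reproduces the known two-loop surface exponent at $180^\circ$, and is confirmed by a separate calculation at $90^\circ$.

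The corner exponent of a cube has been calculated to the same order. For the Ising model, both corrections lower it from its mean field value, as the simulations indicated.

Written in terms of bulk and surface exponents, the expansions have small second-order terms, and the edge formula is accurate to better than one percent for the two-dimensional Ising model. The estimated uncertainties in three dimensions are six to twenty times smaller than those of the simulations. They are not rigorous bounds, and more precise simulations would provide a sharp test.
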